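\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gp}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\w}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lay}{\mathcal{L}}
\newcommand{\gexp}{g_{\mathrm{Exp}}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Ber}{\operatorname{Bernoulli}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
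\newtheorem{remark}{Remark}

\title[Correlation of adjacent Busemann increments]{The sign of the correlation between adjacent Busemann increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study last-passage percolation on $\Z^2$ with i.i.d.\ weights of mean $m$ and variance $\sigma^2$. We prove that adjacent Busemann increments are negatively correlated in every direction if the weights have increasing hazard rate, and positively correlated in every direction if they have decreasing hazard rate. Correspondingly, the time-constant lies below or above $m(x+y)+2\sigma\sqrt{xy}$. The inequalities are strict unless the weights are exponential or geometric. This determines the sign for $\Ber(p)$ weights with any $p\in(0,1)$, for uniform and Gaussian weights, and for all gamma weights. We also construct a law for which both signs occur. The results follow from a general criterion based on the Wiener--Hopf factorization.
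\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Attach i.i.d.\ real weights $\{\w_x\}$ with law $F$ to the vertices of $\Z^2$. For $x\le y$ in the coordinatewise order, the \textbf{last-passage time} $G(x,y)$ is the largest total weight of a path from $x$ to $y$ with steps $e_1$ and $e_2$, both endpoints included. Throughout, $F$ has mean $m$, variance $\sigma^2>0$, and a finite absolute moment of some order greater than $2$. The \textbf{time-constant}
\[
g_F(x)=\lim_{N\to\infty}N^{-1}G(0,\lfloor Nx\rfloor),\qquad x\in\R^2_{\ge0},
\]
then exists almost surely and in $L^1$. It is finite, continuous, concave, symmetric and $1$-homogeneous \cite{Martin}.

Call $F$ \textbf{solvable} if it is the image of an exponential or geometric law under an increasing affine map. For these laws the time-constant equals
\begin{equation}\label{eq:gexp}
\gexp(x,y)=m(x+y)+2\sigma\sqrt{xy};
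\end{equation}
see \cite{Rost,Johansson}. We write $\gexp$ for the function \eqref{eq:gexp} whatever the law $F$. Martin \cite[Theorem 2.4]{Martin} proved that it always gives the correct behavior near the axes:
\begin{equation}\label{eq:martin}
g_F(1,s)=m+2\sigma\sqrt s+o(\sqrt s)\qquad\text{as }s\downarrow0.
\end{equation}

A \textbf{Busemann function} $B(x,y)$ is a limit of $G(x,v)-G(y,v)$ as $v\to\infty$ in a fixed direction. Stationary versions exist for general weights \cite{GRS,JR}. They are true limits when $g_F$ is differentiable, which Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} recently proved for weights with more than four moments. For solvable weights, the increments of $B$ along a down/right path are independent. Newman, Alexander and others asked whether they are negatively correlated in general. This would bound the fluctuations of $B$ diffusively and, heuristically, give one half of a KPZ scaling relation; see \cite[Question 1 and Appendix B]{AK}.

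Alevy and Krishnan \cite{AK} studied two adjacent increments. Using an identity of Sepp\"al\"ainen, they related the sign of the covariance to that of $g_F-\gexp$. They stated a sufficient condition for negative correlation in terms of the large deviation rate function of $F$, and checked it for $\Ber(p)$ weights with $p>p^*\approx0.6504$. (There is a gap in the proof of sufficiency, explained in Appendix~\ref{app}; we do not use that result.) Their simulations suggested that $g_F\le\gexp$ for uniform and all Bernoulli weights, and that $g_F\ge\gexp$ for lognormal weights and for $\chi^2(k)$ weights with $k<2$. They asked for a class of laws with $g_F\ge\gexp$, and for a law satisfying neither inequality \cite[Question 2]{AK}.

Since then, Bates and Shen \cite{BS} have proved a negative association property across different directions for exponential weights. Ganguly, Ginsburg and Nam \cite{GGN} showed that finite variance does not ensure a finite time-constant, and Baslingker, Spivak and Vir\'ag \cite{BSV} determined $g_F(1,1)$ up to universal constants for nonnegative weights. Their results imply that $g_F(1,1)>\gexp(1,1)$ for suitable heavy-tailed laws. They do not give a comparison in all directions, which by \eqref{eq:martin} must be exact to order $\sqrt s$ near the axes.

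Our main result, Theorem~\ref{thm:main}, determines the sign in all directions for every law with monotone hazard rate. Increasing hazard rate gives negative correlation, decreasing hazard rate gives positive correlation, and within these classes only the solvable laws give zero. This confirms the Bernoulli, uniform and $\chi^2$ predictions of \cite{AK} over their whole range. It also shows that the question of Newman, Alexander and others has a negative answer, already for $\chi^2(1)$ weights. Proposition~\ref{prop:neither} gives a law satisfying neither inequality.

The proof imitates the stationary solvable model. There, one step of the growth maps a suitable random walk on an antidiagonal to a copy of itself. For general $F$, we use the Wiener--Hopf factorization to build a walk for which this step preserves the law of each edge increment, though not their independence. The mean increments turn out to be exactly the gradients of $\gexp$. We then restore independence one corner at a time. Each replacement changes the expected passage time by an average of a single explicit function $\Psi$, and a time reversal gives the sign of $\Psi$ when the hazard rate is monotone.

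Several of the tools are classical. The induction over corners comes from the solvable model \cite{BCS}, and the replacement scheme is Lindeberg's. The conditional resampling in Section~\ref{sec:replace} is of the kind used by Borodin and Ferrari \cite{BF}. Comparing expected maxima under arbitrary shifts is familiar from the Sudakov--Fernique inequality \cite{Vitale}.

Two questions remain open.

\begin{question}
If $F$ has increasing hazard rate, are non-adjacent increments on a down/right path also negatively correlated?
\end{question}

\begin{question}
Exactly which laws satisfy $g_F\le\gexp$, and which satisfy $g_F\ge\gexp$? The lognormal law has a non-monotone hazard rate, and we do not settle that case.
\end{question}

\section{Main Results}

Let $\U$ be the segment from $e_1$ to $e_2$, and $\U^\circ$ its relative interior. A vector $h$ is a \textbf{supergradient} of $g_F$ at $u\in\U^\circ$ if $g_F(\zeta)\le h\cdot\zeta$ for all $\zeta\in\U$, with equality at $u$. By concavity there is one at every $u\in\U^\circ$.

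\begin{define}[pre-Busemann functions]\label{def:B}
A family of integrable random variables $\{B(x,y)\}_{x,y\in\Z^2}$, on a probability space carrying the weights, is a \textbf{pre-Busemann function} if:
\begin{enumerate}
\item the joint law of $B$ and the weights is translation invariant;
\item $B(x,y)+B(y,z)=B(x,z)$ for all $x,y,z$;
\item $B(e_2,e_1)$ is independent of $\w_0$;
\item $\w_0=\min\{B(0,e_1),B(0,e_2)\}$;
\item $(\E B(0,e_1),\E B(0,e_2))$ is a supergradient of $g_F$ at a point of $\U^\circ$.
\end{enumerate}
\end{define}

This includes the pre-Busemann functions of \cite{AK} and those constructed in \cite{GRS,JR}. The covariance of interest is
\[
C(B)=\Cov\big(B(e_2,0),B(0,e_1)\big).
\]

\begin{define}[monotone hazard rate]\label{def:hazard}
Let $T(t)=\Prob(\w_0\ge t)$, and let $\T$ be either $\R$ or $\Z$. The law $F$ has \textbf{increasing hazard rate} if it is carried by $\T$ and $T$ is log-concave on $\T$. It has \textbf{decreasing hazard rate} if it is carried by $\T\cap[0,\infty)$ and $T$ is positive and log-convex on that set. Both terms also apply to images of such laws under increasing affine maps.
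\end{define}

These are the standard IFR and DFR classes of reliability theory \cite{BP}. The solvable laws belong to both.

\begin{theorem}\label{thm:main}
Let $B$ be any pre-Busemann function.
\begin{enumerate}
\item If $F$ has increasing hazard rate, then $C(B)\le0$ and $g_F\le\gexp$.
\item If $F$ has decreasing hazard rate, then $C(B)\ge0$ and $g_F\ge\gexp$.
\end{enumerate}
In either case, if $F$ is not solvable, then $C(B)\ne0$, and $g_F\ne\gexp$ at every point of the open quadrant.
\end{theorem}

A log-concave density or mass function has a log-concave tail, and a log-convex density on a half-line has a log-convex tail. This gives the following examples.

\begin{cor}\label{cor:examples}
We have $C(B)<0$ for $\Ber(p)$ weights with any $0<p<1$, and for binomial, Poisson, uniform and Gaussian weights. We have $C(B)>0$ for Weibull weights of shape less than $1$ and for Pareto weights of exponent greater than $2$. For gamma weights of shape $k$, the covariance $C(B)$ has the sign of $1-k$.
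\end{cor}

Theorem~\ref{thm:main} rests on Lemma~\ref{lem:reduce}, Theorem~\ref{thm:criterion} and Proposition~\ref{prop:hazard} below. For $\kappa>0$, put
\[
h^\kappa=(m+\sigma\kappa,\;m+\sigma/\kappa),\qquad
\Delta(\kappa)=\min_{\zeta\in\U}\big\{h^\kappa\cdot\zeta-g_F(\zeta)\big\}.
\]
The vectors $h^\kappa$ are the gradients of $\gexp$.

\begin{lemma}\label{lem:reduce}
If $\Delta(\kappa)\ge0$ for all $\kappa$, then $g_F\le\gexp$ on $\U^\circ$ and $C(B)\le0$ for every pre-Busemann function. The same holds with all three inequalities reversed, and both statements hold with all three inequalities strict.
\end{lemma}

The general criterion is stated in terms of ladder heights. Let $\phi$ be the characteristic function of $F$. A \textbf{ladder variable} for $F$ is an integrable random variable $H\ge0$ whose characteristic function $\chi$ satisfies
\begin{equation}\label{eq:WH}
|1-\chi(t)|^2=1-|\phi(t)|^2\qquad\text{for all }t\in\R.
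\end{equation}
Dividing by $t^2$ and letting $t\to0$ shows that $\E H=\sigma$.

A ladder variable always exists. Let $X_n=\sum_{i=1}^n(\w_i-\w_i')$, where the $\w_i$ and $\w_i'$ are independent with law $F$. Let $H_>$ and $H_\ge$ be the first positive and the first nonnegative term of $X_1,X_2,\dots$, and let $q=\Prob(H_\ge>0)$. This walk is symmetric with finite variance, so both ladder heights are integrable, and
\[
\Law(H_\ge)=(1-q)\delta_0+q\Law(H_>),\qquad
1-|\phi(t)|^2=(1-\E e^{itH_>})(1-\E e^{-itH_\ge});
\]
see \cite[XII.1, XVIII.3, XVIII.5]{Feller}. Hence \eqref{eq:WH} holds for
\begin{equation}\label{eq:H}
\Law(H)=(1-\sqrt q)\,\delta_0+\sqrt q\,\Law(H_>).
\end{equation}

Given a ladder variable $H$, take an independent copy $H'$ and two weights $\w,\w'$, all independent. Define the signed measure
\[
\nu=\Law(\w,\w')+\Law(\w+H,\w+H')-\Law(\w+H,\w)-\Law(\w,\w+H),
\]
and the symmetric Lipschitz function
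\begin{equation}\label{eq:Psi}
\Psi(a,b)=\int\psi_{a,b}\,d\nu,\qquad\text{where }\psi_{a,b}(x,y)=\big(\min\{x-a,y-b\}\big)^+.
\end{equation}
To make this explicit, write $\bar F=1-F$ and $\bar H(t)=\Prob(H>t)\one\{t\ge0\}$. For $a\ge b$,
\[
\nu\big((a,\infty)\times(b,\infty)\big)=\E\big[\bar H(a-\w)\bar H(b-\w)\big]-\bar F(a)F(b).
\]
Since $\psi_{a,b}(x,y)=\int_0^\infty\one\{x>a+t,\,y>b+t\}\,dt$, we get, for $a\ge b$,
\begin{equation}\label{eq:Psi2}
\Psi(a,b)=\int_0^\infty\Big(\E\big[\bar H(a+t-\w)\bar H(b+t-\w)\big]-\bar F(a+t)F(b+t)\Big)\,dt.
\end{equation}

\begin{theorem}\label{thm:criterion}
Let $H$ be a ladder variable for $F$, and let $\Psi$ be given by \eqref{eq:Psi}.
\begin{enumerate}
\item If $\Psi\ge0$ on $\R^2$, then $\Delta(\kappa)\ge0$ for all $\kappa$. If $\Psi\le0$ on $\R^2$, then $\Delta(\kappa)\le0$ for all $\kappa$.
\item In either case, if the weights are bounded below and $F$ is not solvable, then $\Delta(\kappa)\neq0$ for all $\kappa$.
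\end{enumerate}
\end{theorem}

\begin{prop}\label{prop:hazard}
If $F$ has increasing hazard rate, it has a ladder variable with $\Psi\ge0$. If $F$ has decreasing hazard rate, it has a ladder variable with $\Psi\le0$.
\end{prop}

\begin{remark}
For $\Ber(p)$ weights the criterion can be checked by hand. Here $H$ is $\Ber(\sigma)$, and $\Psi$ is a piecewise linear interpolation of its values on $\Z^2$. These all vanish except $\Psi(1,1)=p\sigma^2$.
\end{remark}

For a general law, the sign can depend on the direction.

\begin{prop}\label{prop:neither}
There is a law on $[0,\infty)$ with a finite exponential moment such that $g_F(1,1)>\gexp(1,1)$ and $g_F(1,s)<\gexp(1,s)$ for some $s\in(0,1)$. For this law, $C(B)$ is positive in the first direction and negative in the second.
\end{prop}

\section{Proofs}

\subsection{Covariance and supergradients: Proof of Lemma \ref{lem:reduce}}

We first recall Sepp\"al\"ainen's identity, as recorded in \cite{AK}. Let $B$ be a pre-Busemann function with mean vector $h$, and let $D=B(e_2,e_1)$. Properties (2) and (4) give $B(0,e_1)=\w_0+D^+$ and $B(0,e_2)=\w_0+D^-$. Since $D^+D^-=0$ and $D$ is independent of $\w_0$, the product $(B(0,e_1)-m)(B(0,e_2)-m)$ is integrable with mean $\sigma^2$. As $B(e_2,0)=-B(0,e_2)$, it follows that
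\begin{equation}\label{eq:cov}
C(B)=(h_1-m)(h_2-m)-\sigma^2.
\end{equation}

Now let $h=(m+\alpha,m+\beta)$ be any supergradient at $u\in\U^\circ$. We have $\alpha,\beta\ge0$ because $g_F(e_i)=m$.

If $\alpha\beta\ge\sigma^2$, then $h^\kappa\le h$ for $\kappa=\alpha/\sigma$. Hence $\Delta(\kappa)\le(h^\kappa-h)\cdot u\le0$, and $\Delta(\kappa)<0$ if $\alpha\beta>\sigma^2$.

If $\alpha\beta\le\sigma^2$, then $h^\kappa\ge h$ for some $\kappa$, and so $\Delta(\kappa)\ge0$. If $\alpha\beta<\sigma^2$, we can make both coordinates of $h^\kappa-h$ positive, and then $\Delta(\kappa)>0$.

Taking contrapositives, each of the four hypotheses of the lemma gives the corresponding sign of $\alpha\beta-\sigma^2$, and hence of $C(B)$. The upper bounds on $g_F$ follow from
\[
g_F(u)\le h^\kappa\cdot u-\Delta(\kappa)=\gexp(u)-\Delta(\kappa),\qquad\kappa=\sqrt{u_2/u_1}.
\]
The lower bounds follow from
\begin{equation}\label{eq:amgm}
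g_F(u)=m+\alpha u_1+\beta u_2\ge m+2\sqrt{\alpha\beta u_1u_2}.
\end{equation}
This proves the lemma.\qed

\subsection{A corner built from ladder heights}

Fix $\kappa>0$ and a ladder variable $H$. Let $\xi$ be the sum of a random number of independent copies of $H$, the number being independent and geometric on $\{0,1,\dots\}$ with mean $\kappa$. Define $\eta$ in the same way with mean $1/\kappa$. Take $\xi$, $\eta$ and three weights $\w,\w',\w''$ independent, and set
\begin{equation}\label{eq:corner}
I=\w+\xi,\quad J=\w'+\eta,\quad S=I-J,\quad I'=\w''+S^+,\quad J'=\w''+S^-.
\end{equation}
Then $(\E I,\E J)=h^\kappa$ and $I'-J'=I-J$. The map $(I,J)\mapsto(I',J')$ is the last-passage recursion at one corner.

\begin{lemma}\label{lem:corner}
The variable $I'$ has the law of $I$, and $J'$ has the law of $J$. For all $a,b\in\R$,
\begin{equation}\label{eq:defect}
\E\psi_{a,b}(I,J)-\E\psi_{a,b}(I',J')=\Psi_\kappa(a,b):=\E\Psi(a-\xi,b-\eta).
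\end{equation}
\end{lemma}

\begin{proof}
Let $c=1-\chi$. The characteristic functions of $\xi$ and $\eta$ are $P=(1+\kappa c)^{-1}$ and $Q=(1+c/\kappa)^{-1}$. Since $(1/P(s)-1)(1/Q(t)-1)=c(s)c(t)$, we have
\begin{equation}\label{eq:PQ}
P(s)+Q(t)-1=P(s)Q(t)\big(1-c(s)c(t)\big).
\end{equation}
At $t=-s$, the right side equals $P(s)Q(-s)|\phi(s)|^2=\E e^{isS}$, by \eqref{eq:WH}. Therefore
\[
\Law(S)=\Law(\xi)+\Law(-\eta)-\delta_0.
\]
As $\xi,\eta\ge0$, this gives $\E e^{isS^++itS^-}=P(s)+Q(t)-1$. In particular $S^+$ has the law of $\xi$ and $S^-$ has the law of $\eta$, which proves the first claim. Using \eqref{eq:PQ} again,
\[
\E e^{isI+itJ}-\E e^{isI'+itJ'}=P(s)Q(t)\Big[\phi(s)\phi(t)-\phi(s+t)\big(1-c(s)c(t)\big)\Big].
\]
The bracket is the Fourier transform of $\nu$. So $\Law(I,J)-\Law(I',J')=\Law(\xi,\eta)*\nu$, and integrating $\psi_{a,b}$ gives \eqref{eq:defect}.
\end{proof}

\subsection{Replacement argument: Proof of Theorem \ref{thm:criterion}(1)}\label{sec:replace}

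Write $h=h^\kappa$ and $\Lay_n=\{x\in\Z^2:x_1+x_2=n\}$. The \textbf{parents} of $x$ are $x-e_1$ and $x-e_2$. Its neighbors on the same antidiagonal are $x^\pm=x\pm(e_1-e_2)$.

We construct a random function $W$ on $\bigcup_{n\ge0}\Lay_n$, independent of the weights, such that for each $n\ge1$ the increments
\[
S_x=W(x-e_2)-W(x-e_1),\qquad x\in\Lay_n,
\]
are i.i.d.\ copies of $S$. On $\Lay_0$, take a two-sided random walk with these increments and $W(0)=0$. Suppose $W$ is defined up to $\Lay_{n-1}$. Conditionally independently for $x\in\Lay_n$, draw $(I_x,J_x)$ from the law of $(I,J)$ given $I-J=S_x$, and put
\[
W(x)=W(x-e_1)+I_x=W(x-e_2)+J_x.
\]
The pairs $(I_x,J_x)$, $x\in\Lay_n$, are then i.i.d.\ copies of $(I,J)$. For $y\in\Lay_{n+1}$ we have $S_y=I_{y-e_2}-J_{y-e_1}$. Since $I$ and $J$ are independent, these are again i.i.d.\ copies of $S$, and the induction continues. Note that $\E W(x)=h\cdot x$.

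The last-passage recursion would instead give the value
\[
W'(x)=\w_x+\max\{W(x-e_1),W(x-e_2)\}=W(x-e_1)+I'_x=W(x-e_2)+J'_x,
\]
where $I'_x=\w_x+S_x^+$ and $J'_x=\w_x+S_x^-$. On each $\Lay_n$, the quadruples $(I_x,J_x,I'_x,J'_x)$ are i.i.d.\ copies of the one in \eqref{eq:corner}.

Fix $N$ and the target $z=Ne_1$. Let $R(x)=G(x,z)-\w_x$ if $x\le z$, and $R(x)=-\infty$ otherwise. The restriction of $R$ to $\Lay_n$ depends only on weights beyond $\Lay_n$. Define
\[
M_n=\max_{x\in\Lay_n}\{W(x)+R(x)\},\qquad\delta_n=\E M_n-\E M_{n-1}.
\]
Splitting a path at its first step gives, for $1\le n\le N$,
\begin{equation}\label{eq:dp}
M_{n-1}=\max_{x\in\Lay_n}\{W'(x)+R(x)\}.
\end{equation}
For $x\in\Lay_n$ with $x\le z$, set
\begin{align*}
A_x^-&=\max_{y\in\Lay_n,\;y_1<x_1}\{W(y)+R(y)\},& a_x&=A_x^--W(x-e_1)-R(x),\\
A_x^+&=\max_{y\in\Lay_n,\;y_1>x_1}\{W'(y)+R(y)\},& b_x&=A_x^+-W(x-e_2)-R(x).
\end{align*}
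Call $x$ \textbf{interior} if $x^-\le z$ and $x^+\le z$. This is exactly when $a_x$ and $b_x$ are both finite.

The next proposition is an exact formula for $\Delta(\kappa)$, valid for every $F$. Since $\Psi_\kappa$ is an average of $\Psi$, it proves Theorem~\ref{thm:criterion}(1).

\begin{prop}\label{prop:formula}
We have
\begin{equation}\label{eq:formula}
\delta_n=\sum_{\text{interior }x\in\Lay_n}\E\Psi_\kappa(a_x,b_x)
\qquad\text{and}\qquad
\Delta(\kappa)=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\delta_n.
\end{equation}
\end{prop}

\begin{proof}
In \eqref{eq:dp}, replace $W'(x)$ by $W(x)$ one site at a time, in increasing order of $x_1$. For an interior $x$,
\[
\max\{A_x^-,A_x^+,W(x)+R(x)\}=\max\{A_x^-,A_x^+\}+\psi_{a_x,b_x}(I_x,J_x),
\]
and the same identity holds with $W'(x),I'_x,J'_x$ in place of $W(x),I_x,J_x$. For $y,w\in\Lay_n$, the differences that enter $a_x$ and $b_x$ are
\begin{align*}
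W(y)-W(x-e_1)&=J_y-\sum_{y_1<w_1<x_1}S_w&&(y_1<x_1),\\
W'(y)-W(x-e_2)&=I'_y+\sum_{x_1<w_1<y_1}S_w&&(y_1>x_1).
\end{align*}
So $(a_x,b_x)$ is a function of $R|_{\Lay_n}$ and of the quadruples at sites other than $x$. It is therefore independent of the quadruple at $x$. By \eqref{eq:defect}, the replacement at $x$ changes the expected maximum by $\E\Psi_\kappa(a_x,b_x)$.

At a site $x\le z$ that is not interior, the change is $(J_x-b_x)^+-(J'_x-b_x)^+$, or $(I_x-a_x)^+-(I'_x-a_x)^+$, or $I_x-I'_x$. Each has mean zero by the first claim of Lemma~\ref{lem:corner}. This proves the first identity.

Since $M_N=W(z)$, we have $\sum_n\delta_n=h\cdot z-\E M_0$. Moreover,
\[
M_0-h\cdot z=\max_{x\in\Lay_0,\;x\le z}\Big\{\big[W(x)-h\cdot x\big]+\big[R(x)-h\cdot(z-x)\big]\Big\}.
\]
By the law of large numbers, the largest absolute value of the first bracket is $o(N)$ in $L^1$. By reflection, the variables $R(x)$ have the joint law of $G(0,v)-\w_v$ with $v=z-x$. The shape theorem \cite[Theorem 5.1]{Martin} states that
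\[
\frac1N\max_{v\in\Lay_N,\;v\ge0}\big|G(0,v)-\w_v-g_F(v)\big|\to0\qquad\text{almost surely.}
\]
This also holds in $L^1$. Indeed, every $|G(0,v)-\w_v|$ is bounded by the passage time from $0$ to $(N,N)$ for the weights $|\w_x|$, and that passage time divided by $N$ converges in $L^1$. Hence $N^{-1}(\E M_0-h\cdot z)\to\max_{\zeta\in\U}\{g_F(\zeta)-h\cdot\zeta\}=-\Delta(\kappa)$.
\end{proof}

\subsection{Strict inequality: Proof of Theorem \ref{thm:criterion}(2)}

In this subsection $\Psi$ has one sign and $F$ is not solvable. Adding a constant to the weights, we assume that the support of $F$ has minimum $0$.

\begin{lemma}\label{lem:rigid}
The measure $\nu$ is not zero.
\end{lemma}

\begin{proof}
Let $\ell(s)=\E e^{-s\w}$ and $r(s)=1-\E e^{-sH}$ for $s\ge0$. If $\nu=0$, its Laplace transform gives
\[
\ell(s)\ell(t)=\ell(s+t)\big(1-r(s)r(t)\big).
\]
As $t\to\infty$, we have $\ell(s+t)/\ell(t)\to1$ and $r(t)\to\gamma:=\Prob(H>0)>0$. So $\ell=1-\gamma r$. Substituting this back, the continuous increasing function $k=1/\ell-1$ satisfies
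\[
k(s+t)=k(s)+k(t)-\epsilon\,k(s)k(t),\qquad\epsilon=\gamma^{-2}-1\ge0.
\]
If $\epsilon=0$, then $k$ is linear and $F$ is exponential. If $\epsilon>0$, then $1-\epsilon k(s)=e^{-ds}$ for some $d>0$. Thus $\ell(s)=\epsilon/(1+\epsilon-e^{-ds})$, and $F$ is geometric on the multiples of $d$. Both cases are excluded.
\end{proof}

Let $\Gp$ be the closed subgroup of $\R$ generated by the support of $H$. It is either $\R$ or $d\Z$ for some $d>0$. In the second case \eqref{eq:WH} gives $|\phi(2\pi/d)|=1$, so $F$ is carried by $d\Z$. In both cases, $a_x,b_x\in\Gp$ almost surely at interior sites.

\begin{lemma}\label{lem:positive}
There is a $t_1$ such that $\Psi_\kappa(a,b)\ne0$ for all $a,b\in\Gp\cap[t_1,\infty)$.
\end{lemma}

\begin{proof}
The values of $\Psi$ on $\Gp^2$ determine $\nu((a,\infty)\times(b,\infty))$ for $a,b\in\Gp$, by taking right derivatives or differences in the direction $(1,1)$. They therefore determine $\nu$. By Lemma~\ref{lem:rigid}, $\Psi(a_0,b_0)\ne0$ at some point of $\Gp^2$. By continuity, $\Psi\neq0$ when both coordinates are within some $\epsilon>0$ of this point.

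The supports of $\xi$ and $\eta$ contain every finite sum of points in the support of $H$. These sums come within $\epsilon$ of every sufficiently large element of $\Gp$ \cite[V.4a, Lemma 2]{Feller}. So for large $a,b\in\Gp$, the variable $\Psi(a-\xi,b-\eta)$ is nonzero with positive probability. It has one sign, so its mean is nonzero.
\end{proof}

We now find $c>0$, independent of $n$ and $N$, such that
\begin{equation}\label{eq:three}
|\delta_n|+|\delta_{n+1}|+|\delta_{n+2}|\ge c\qquad\text{for }4\le n\le N-2.
\end{equation}
All the $\delta_n$ have the same sign, so \eqref{eq:formula} and \eqref{eq:three} give $|\Delta(\kappa)|\ge c/3$, as required. In proving \eqref{eq:three} we may assume that its left side is at most $1$.

\smallskip
\noindent\textit{Step 1: three neighboring sites are nearly optimal.}
The weights and all four variables $I,J,I',J'$ are nonnegative. Hence $W$ is nondecreasing and $R$ is nonincreasing in the coordinatewise order. Let
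\[
M^*=\max_{y\in\Lay_{n-4}}\{W(y)+R(y+(3,3))\}.
\]
The increments of $W$ have the same law on $\Lay_{n-4}$ as on $\Lay_{n+2}$, and they are independent of $R$. So $\E M^*=\E M_{n+2}-3(h_1+h_2)$.

Let $y$ be a maximizer in $M^*$, and let $x=y+(2,2)\in\Lay_n$. If $w\in\{x^-,x,x^+\}$ and $w'$ is a parent of $w$, then $y\le w'\le w\le y+(3,3)\le z$. So $x$ is interior. Also $W(w')\le\min\{W(w),W'(w)\}$, and hence, by \eqref{eq:dp},
\begin{equation}\label{eq:sandwich}
M^*\le W(w')+R(w)\le\min\{M_n,M_{n-1}\}.
\end{equation}
Thus $Z=(M_n-M^*)+(M_{n-1}-M^*)$ is a sum of two nonnegative terms, and $\E Z\le6(h_1+h_2)+2$. With $K=12(h_1+h_2)+4$, Markov's inequality gives $\Prob(Z\le K)\ge1/2$.

For each interior $x\in\Lay_n$, define the event
\[
\mathcal E_x=\big\{|R(x^-)-R(x)|\le K,\ \ |R(x^+)-R(x)|\le K,\ \ a_{x^-}\le K,\ \ b_{x^+}\le K\big\}.
\]
On $\{Z\le K\}$, this event occurs at the site $x=y+(2,2)$. The first two bounds follow from \eqref{eq:sandwich}, because $x$ shares a parent with each of $x^\pm$. The last two follow from \eqref{eq:sandwich} together with $A^-_{x^-}\le M_n$ and $A^+_{x^+}\le M_{n-1}$. Therefore
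\begin{equation}\label{eq:sumE}
\sum_{\text{interior }x\in\Lay_n}\Prob(\mathcal E_x)\ge\tfrac12.
\end{equation}

\noindent\textit{Step 2: moving $(a_x,b_x)$ to where $\Psi_\kappa\ne0$.}
From the definitions,
\begin{align*}
a_x&=R(x^-)-R(x)+J_{x^-}+(a_{x^-}-I_{x^-})^+,\\
b_x&=R(x^+)-R(x)+I'_{x^+}+(b_{x^+}-J'_{x^+})^+.
\end{align*}
So on $\mathcal E_x$, both $a_x-J_{x^-}$ and $b_x-I'_{x^+}$ lie in $[-K,2K]$. The event $\mathcal E_x$ is independent of the quadruples at $x^-$ and $x^+$. The variables $J_{x^-}$ and $I'_{x^+}$ are independent, with the laws of $J$ and $I$, and both are unbounded above. Choose $t_2$ so that
\[
c_1=\Prob\big(I,J\in[t_1+K,\,t_2-2K]\big)>0.
\]
Then $\Prob(a_x,b_x\in[t_1,t_2])\ge c_1\Prob(\mathcal E_x)$. By Lemma~\ref{lem:positive} and continuity, $|\Psi_\kappa|\ge c_2>0$ on the compact set $(\Gp\cap[t_1,t_2])^2$. Now \eqref{eq:formula} and \eqref{eq:sumE} give $|\delta_n|\ge c_1c_2/2$. This proves \eqref{eq:three} with $c=\min\{1,c_1c_2/2\}$.\qed

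\subsection{Time reversal: Proof of Proposition \ref{prop:hazard}}

The sign of $\Psi$ is unaffected by increasing affine maps of the weights. We begin with the case $\T=\Z$ of Definition~\ref{def:hazard}. Let $f$ be the mass function of $F$, and let $\lambda=f/T$ be its hazard rate, defined where $T>0$. In the increasing case $\lambda$ is nondecreasing. In the decreasing case it is nonincreasing on $\{0,1,\dots\}$.

Recall the walk $X_n$ from Section 2, with $X_0=0$, and take $H$ as in \eqref{eq:H}. Define
\[
U(y)=\sum_{n\ge0}\Prob(X_1>0,\dots,X_n>0,\;X_n=y),\qquad\rho=U*f.
\]

\begin{lemma}\label{lem:reverse}
Let $y\ge0$, and suppose the measure with mass function $z\mapsto\rho(z)\bar F(z+y)$ is not zero. Its normalization is stochastically smaller than $F$ in the increasing case, and stochastically larger in the decreasing case.
\end{lemma}

\begin{proof}
Let $Y_n=X_{n-1}+\w_n$ and $\tau=\min\{n\ge1:X_n\le0\}$, which is finite almost surely. In queueing language, $Y_1$ and $Y_\tau$ are the sojourn times of the first and last customers of a busy period. The law of $Y_1$ is $F$, and $\Prob(Y_\tau=z)=\rho(z)T(z)$.

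Summing over $X_n=w\geq1$ shows that the transition kernel from $Y_n$ to $Y_{n+1}$ on $\{\tau>n\}$ is
\[
\mathcal P(x,z)=\sum_{w\ge1}f(x-w)f(z-w).
\]
This kernel is symmetric, and hence so is $\mathcal S(x,z)=T(x)T(z)\sum_{n\ge0}\mathcal P^n(x,z)$. Since $\Prob(Y_1=x,\,Y_\tau=z)=\lambda(x)\mathcal S(x,z)$, we obtain
\[
\Prob(Y_1>t)-\Prob(Y_\tau>t)=\sum_{x>t\ge z,\;T(x)>0}\big(\lambda(x)-\lambda(z)\big)\mathcal S(x,z).
\]
In the increasing case every term is nonnegative. In the decreasing case the terms with $z<0$ vanish, since then $\mathcal P(\cdot,z)=0$, and the other terms are nonpositive. So $Y_\tau$ is stochastically smaller than $F$ in the first case and larger in the second.

The measure in the lemma is the law of $Y_\tau$ reweighted by $T(z+j)/T(z)$, where $j=\lfloor y\rfloor+1$. On the support of $Y_\tau$, this ratio is nonincreasing in $z$ in the first case and nondecreasing in the second. Reweighting therefore moves the law further in the same direction.
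\end{proof}

Put $\bar H_>(t)=\Prob(H_>>t)\one\{t\ge0\}$, so that $\bar H=\sqrt q\,\bar H_>$. We need two identities:
\begin{align}
\sum_z\rho(z)\bar H_>(t-z)&=F(t)&&(t\in\R),\label{eq:id1}\\
\sum_z\rho(z)\bar F(z+t)&=q\,\bar H_>(t)&&(t\ge0).\label{eq:id2}
\end{align}
By the duality lemma \cite[XII.2]{Feller}, $U$ is the renewal mass function of $H_>$. Decomposing at the last renewal in $[0,t]$ gives $\sum_yU(y)\bar H_>(t-y)=\one\{t\ge0\}$, and convolving with $f$ gives \eqref{eq:id1}. The left side of \eqref{eq:id2} is $\Prob(X_\tau<-t)$, which equals $\Prob(H_\ge>t)$ by the symmetry of the walk.

Let $a\ge b$ and $c=a-b$. Substituting $v=b+t-\w$, the first term of \eqref{eq:Psi2} becomes
\[
\int_0^\infty\bar H_>(v)\;q\bar H_>(v+c)\;\bar F(b-v)\,dv.
\]
By \eqref{eq:id1}, the second term is
\[
\int_b^\infty F(t)\bar F(t+c)\,dt=\int_0^\infty\bar H_>(v)\sum_{z>b-v}\rho(z)\bar F(z+v+c)\,dv.
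\]
Applying \eqref{eq:id2} to $q\bar H_>(v+c)$ and subtracting,
\[
\Psi(a,b)=\int_0^\infty\bar H_>(v)\sum_z\rho(z)\bar F(z+v+c)\Big[\bar F(b-v)-\one\{z>b-v\}\Big]\,dv.
\]
By Lemma~\ref{lem:reverse} with $y=v+c$, the inner sum is nonnegative in the increasing case and nonpositive in the decreasing case. As $\Psi$ is symmetric, this settles the case $\T=\Z$.

Now let $\T=\R$. For $\epsilon>0$ and $k\in\Z$ we have $\Prob(\lfloor\w/\epsilon\rfloor\ge k)=T(k\epsilon)$. So the law $F_\epsilon$ of $\epsilon\lfloor\w/\epsilon\rfloor$ is a lattice law of the same class as $F$, and it is nondegenerate for small $\epsilon$. By the above, it has a ladder variable $H_\epsilon$ whose function $\Psi^{(\epsilon)}$ has the required sign.

The mean of $H_\epsilon$ is the standard deviation of $F_\epsilon$, which tends to $\sigma$. Thus $H_\epsilon$ converges in law to some $H\ge0$ along a sequence $\epsilon\to0$. This limit is integrable by Fatou's lemma and satisfies \eqref{eq:WH}, so it is a ladder variable for $F$. In particular $\E H=\sigma=\lim\E H_\epsilon$, and we may couple the variables so that $H_\epsilon\to H$ in $L^1$. Since $\psi_{a,b}$ is Lipschitz, $\Psi^{(\epsilon)}\to\Psi$ pointwise, and $\Psi$ has the required sign.\qed

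\subsection{Proof of Theorem \ref{thm:main}}

Proposition~\ref{prop:hazard}, Theorem~\ref{thm:criterion} and Lemma~\ref{lem:reduce} give the weak inequalities. They also give the strict ones when the weights are bounded below. It remains to show that $\Delta(\kappa)>0$ when $F$ has increasing hazard rate and is unbounded below.

Center the weights so that $m=0$. For $t<0$ in the support of $F$, let $F_t$ be the law of $\w$ given $\w\ge t$, with mean $m_t$ and variance $\sigma_t^2$. It has increasing hazard rate and stochastically dominates $F$. Hence, for $t$ sufficiently negative that $F_t$ is nondegenerate,
\begin{equation}\label{eq:trunc}
g_F(\zeta)\le g_{F_t}(\zeta)\le(m_t+\sigma_t\kappa,\;m_t+\sigma_t/\kappa)\cdot\zeta\qquad(\zeta\in\U).
\end{equation}
Let $\mu_k=\E[|\w|^k;\,\w<t]$. Then $m_t=\mu_1/(1-\mu_0)>0$ and $\sigma_t^2\le(\sigma^2-\mu_2)/(1-\mu_0)$. Using $\mu_2\ge|t|\mu_1$ and $\mu_0\le\mu_1/|t|$,
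\[
\sigma^2-\sigma_t^2\ge\frac{\mu_2-\sigma^2\mu_0}{1-\mu_0}\ge\Big(|t|-\frac{\sigma^2}{|t|}\Big)m_t.
\]
So $(\sigma-\sigma_t)/m_t\to\infty$ as $t\to-\infty$. For fixed $\kappa$, both coordinates of the vector in \eqref{eq:trunc} are eventually strictly smaller than those of $h^\kappa$. Thus $\Delta(\kappa)>0$.\qed

\subsection{A law with both signs: Proof of Proposition \ref{prop:neither}}

Let $V$ have the $\chi^2(1)$ law, with mean $m_0$, variance $\sigma_0^2$ and time-constant $g_0$. By Theorem~\ref{thm:main}, we can choose $v>0$ with
\[
g_0(1,1)>2m_0+2\sqrt{\sigma_0^2+v}.
\]
By \eqref{eq:martin}, we can then choose $s\in(0,1)$ with
\[
g_0(1,s)<m_0(1+s)+2\sqrt{(\sigma_0^2+v)s}.
\]
Let $F$ be the law of $V-bY$, where $b$ is large and $Y$ is an independent $\Ber(v/b^2)$ variable. Evaluating the new weights along a maximizing path for the weights $V$ gives the first inequality in
\[
g_0(x)-(v/b)|x|_1\le g_F(x)\le g_0(x),
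\]
and the second is monotonicity. As $b\to\infty$, therefore, $g_F\to g_0$, while $m\to m_0$ and $\sigma^2\to\sigma_0^2+v$. So both required inequalities hold for large $b$. Adding $b$ to every weight makes the weights nonnegative and does not change $g_F-\gexp$.

In the direction of $(1,s)$, the inequality \eqref{eq:amgm} forces $\alpha\beta<\sigma^2$, so $C(B)<0$ by \eqref{eq:cov}. For the diagonal we use the theorem of \cite{JRS} that $g_F$ is differentiable on $\U^\circ$ when the weights have more than four moments. The supergradient at $(1/2,1/2)$ is then unique, so $\alpha=\beta$ by symmetry. Since $g_F(1,1)=2m+2\alpha$, we get $\alpha>\sigma$ and $C(B)>0$.\qed

\appendix
\section{The rate function criterion}\label{app}

We refer here to the arXiv version of \cite{AK}. Suppose $F$ has a finite moment generating function near $0$, and let $\Lambda^*$ be its Cram\'er rate function. The criterion for negative correlation in \cite[Theorem 2.2]{AK} is that
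\begin{equation}\label{eq:AK}
\frac{s\log4}{1+s}<\Lambda^*\Big(\frac K{1+s}\Big)
\end{equation}
holds with $K=\gexp(1,s)$ for all $s\in(0,1)$. It is deduced from \cite[Theorem 2.4]{AK}, which asserts that \eqref{eq:AK} implies $g_F(1,s)\le K$ for any $K>m$.

That assertion fails for small $s$. Take $K=m(1+s)+1.8\,\sigma\sqrt s$. Since $\Lambda^*(m+t)\sim t^2/(2\sigma^2)$ as $t\to0$, the right side of \eqref{eq:AK} is asymptotic to $1.62\,s$. As $\log4<1.39$, the inequality \eqref{eq:AK} holds for small $s$. But \eqref{eq:martin} gives $g_F(1,s)>K$. The difficulty lies in the path count of \cite[Proposition 3.3]{AK}. There the number of paths to a point of the line $y=r(M-x)$ is bounded by its value at the point with $x=y$, which is not the maximizer when $r\ne1$ and $M$ is large.

Corollary~\ref{cor:examples} gives an independent proof of negative correlation for all the examples treated in \cite{AK}. We neither prove nor disprove their criterion for general $F$, and we do not claim that it implies the hypothesis of Theorem~\ref{thm:criterion}.

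\begin{thebibliography}{99}

\bibitem{AK} I.~Alevy and A.~Krishnan, Negative correlation of adjacent Busemann increments, \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022), 1942--1958. arXiv:2102.06337.

\bibitem{BCS} M.~Bal\'azs, E.~Cator and T.~Sepp\"al\"ainen, Cube root fluctuations for the corner growth model associated to the exclusion process, \textit{Electron. J. Probab.} 11 (2006), 1094--1132.

\bibitem{BP} R.~E.~Barlow and F.~Proschan, \textit{Statistical Theory of Reliability and Life Testing}, Holt, Rinehart and Winston, 1975.

\bibitem{BSV} J.~Baslingker, D.~Spivak and B.~Vir\'ag, The shape function of last passage percolation up to constants, arXiv:2611.24319 (2026).

\bibitem{BS} E.~Bates and X.~Shen, Negative association of Busemann functions in exponential last-passage percolation, arXiv:2608.07236 (2026).

\bibitem{BF} A.~Borodin and P.~L.~Ferrari, Anisotropic growth of random surfaces in $2+1$ dimensions, \textit{Comm. Math. Phys.} 325 (2014), 603--684.

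\bibitem{Feller} W.~Feller, \textit{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{GGN} S.~Ganguly, V.~Ginsburg and K.~Nam, Last passage percolation in hierarchical environments, arXiv:2411.08018 (2024).

\bibitem{GRS} N.~Georgiou, F.~Rassoul-Agha and T.~Sepp\"al\"ainen, Stationary cocycles and Busemann functions for the corner growth model, \textit{Probab. Theory Related Fields} 169 (2017), 177--222.

\bibitem{JR} C.~Janjigian and F.~Rassoul-Agha, Busemann functions and Gibbs measures in directed polymer models on $\Z^2$, \textit{Ann. Probab.} 48 (2020), 778--816.

\bibitem{JRS} C.~Janjigian, F.~Rassoul-Agha and T.~Sepp\"al\"ainen, Differentiability of the shape function in the planar corner growth model, arXiv:2611.33433 (2026).

\bibitem{Johansson} K.~Johansson, Shape fluctuations and random matrices, \textit{Comm. Math. Phys.} 209 (2000), 437--476.

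\bibitem{Martin} J.~B.~Martin, Limiting shape for directed percolation models, \textit{Ann. Probab.} 32 (2004), 2908--2937.

\bibitem{Rost} H.~Rost, Non-equilibrium behaviour of a many particle process: density profile and local equilibria, \textit{Z. Wahrsch. Verw. Gebiete} 58 (1981), 41--53.

\bibitem{Vitale} R.~A.~Vitale, Some comparisons for Gaussian processes, \textit{Proc. Amer. Math. Soc.} 128 (2000), 3043--3046.

\end{thebibliography}

\end{document}
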